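\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[vcentermath]{youngtab}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gl}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\seq}[1]{\left<#1\right>}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Classic and mirabolic RSK by adjoining a Jordan block]{Classic and mirabolic Robinson-Schensted-Knuth correspondence by adjoining a Jordan block}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Rosso's two theorems on the Robinson-Schensted-Knuth correspondence, one for two partial flags and one for two partial flags and a vector. Both follow from one construction, which adjoins a Jordan block to the underlying space and acts on relative positions as insertion into a single row. The theorems of Spaltenstein, Steinberg and Travkin for complete flags are not used, and are obtained as special cases.
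\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Spaltenstein \cite[II 9.8]{Sp} and Steinberg \cite{St} showed that the Robinson-Schensted correspondence computes the general relative position of two complete flags taken from given components of a Springer fiber. Van Leeuwen \cite{vL} proved this using growth diagrams. It can also be derived from Greene's theorem \cite{Gr} and the theorem of Gansner and Saks on generic nilpotent matrices (see \cite{G}, \cite{BF}). Travkin \cite{T} found the \emph{mirabolic} analogue, an insertion algorithm that describes the general conormal vector to an orbit of triples formed by two complete flags and a vector.

Rosso extended both results to partial flags in \cite[Theorems 4.1 and 6.2]{Ro}. These are Theorems \ref{classic}(b) and \ref{mirabolic} below. For later work that builds on these correspondences, see \cite{KT}, \cite{Si} and \cite{N}.

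\subsection{}
Rosso deduces the first theorem from the case of complete flags by standardization. For the second he follows Travkin. A problem in dimension $d$ is padded to one in dimension $3d$, and the first theorem is applied in a subspace of dimension $2d$. Separate arguments then show that the flags in this subspace are general, recover the original tableaux, and identify one more partition $\theta$ by constructing a cyclic vector.

\subsection{}
We build the space of dimension $2d$ directly, together with a marked vector. A mirabolic conormal vector consists of two nilpotent operators on $V$ whose difference has rank at most one. After a Jordan block of size $d$ is attached to $V$, both become restrictions of a single nilpotent operator. If we remember the generator of the block, no information is lost, and a dimension count shows that general points go to general points (Proposition \ref{key}).

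This proposition is used twice. When the vector is zero, it is the inductive step in a proof of the first theorem, one row of the tableaux at a time. For an arbitrary vector, it reduces the second theorem to the first in a few lines. The partition $\theta$ needs no further work, because the marked vector is general.

\subsection{}
Several ingredients come from earlier work. The array $\omega^+$ of Section \ref{row}, the reduction of the mirabolic problem to a classical one in dimension $2d$, and the rank count with the functionals $v^*\circ x^m$ are due to Travkin and Rosso. The heights in Section \ref{row} index Schensted's basic subsequences \cite{Sc}, or Viennot's shadow lines \cite{V}. The expansion over chains in Lemma \ref{image} is the easiest case of the argument of Gansner and Saks. Singh \cite{Si} studies partial permutations by a different embedding into a larger pair of flag varieties, and our operator $z$ resembles the matrices in the slices of Mirkovi\'c and Vybornov \cite{MV}. To our knowledge, Proposition \ref{key} and the two deductions from it are new.

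The two theorems are proved using only the facts recalled in Section \ref{notat}. These are the facts needed to state them, together with elementary algebraic geometry and linear algebra.

\section{Flag Varieties and Tableaux}\label{notat}
Let $V$ be a vector space of dimension $d$ over an algebraically closed field $k$ of any characteristic. A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty open subset.

\subsection{Partial Flags and Tableaux}
Let $\mu$, $\mu'$ be sequences of $n$ nonnegative integers with sum $d$. Since zeros are allowed, it is no restriction to give them the same length. We write $\F^\mu$ for the variety of flags $0=F_0\subset\ldots\subset F_n=V$ with $\dim F_i/F_{i-1}=\mu_i$. For a nilpotent $x\in\End(V)$, the subvariety $\F^\mu_x$ is defined by the conditions $x(F_i)\subset F_{i-1}$.

Our tableaux increase strictly along rows and weakly down columns. Those of shape $\lambda$ with $\mu_i$ entries equal to $i$ form the set $\T^\mu_\lambda$. For $F\in\F^\mu_x$, let $t(F,x)$ be the tableau whose entries $\leq i$ fill the diagram of the Jordan type of $x|_{F_i}$, for every $i$. If $x$ has type $\lambda$, the irreducible components of $\F_x^\mu$ are the closures
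$$C_{x,T}=\overline{\{F\in\F^\mu_x\mid t(F,x)=T\}},\qquad T\in\T^\mu_\lambda$$
(see \cite{Sp1} for the dual form, or \cite{H}). We only use that $C_{x,T}$ is irreducible.

\begin{rem}\label{split}
The ring $k[s]/(s^h)$ is projective and injective as a module over itself. So if $x^h=0$, any submodule or quotient that is a single Jordan block of size $h$ splits off. The complementary quotient or submodule then has the type of $x$ with its first part, which is $h$, deleted.
\end{rem}

\subsection{Arrays and RSK}
An \emph{array} is a table
$$\omega=\begin{pmatrix}u(1)&\ldots&u(d)\\ w(1)&\ldots&w(d)\end{pmatrix}$$
in which $u$ is weakly increasing, and $w(a)\geq w(a+1)$ whenever $u(a)=u(a+1)$. We take $w$ of content $\mu$ and $u$ of content $\mu'$. The array is identified with the matrix whose $(i,j)$ entry counts the columns with $w(a)=i$ and $u(a)=j$. It is determined by the numbers
$$r_{ij}(\omega)=\card\{a\mid w(a)\leq i,\ u(a)\leq j\}.$$
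We write $a\prec b$ if $u(a)<u(b)$ and $w(a)<w(b)$. A \emph{chain} will always be a chain for this order.

Insert $w(1),\ldots,w(d)$ into an empty tableau by row bumping, where a letter displaces the leftmost entry \emph{greater than or equal to} it. Record $u(a)$ in the box created at step $a$. We get an insertion tableau $P(\omega)$ and a recording tableau $Q(\omega)$, and $\omega\mapsto(P(\omega),Q(\omega))$ is a bijection from arrays onto $\bigsqcup_\lambda\T^\mu_\lambda\times\T^{\mu'}_\lambda$. This is the version of RSK used in \cite{Ro}. After transposing the tableaux it is Burge's correspondence \cite[A.4.1]{F}.

\subsection{Orbits and Conormal Bundles}
The $\gl(V)$-orbits $\Omega_\omega$ on $\F^\mu\times\F^{\mu'}$ are indexed by arrays \cite[1.1]{BLM}. A pair $(F,F')$ lies in $\Omega_\omega$, or has \emph{relative position} $\omega$, if $\dim F_i\cap F'_j=r_{ij}(\omega)$ for all $i,j$. Equivalently, $V$ has a basis with
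\begin{equation}\label{basis}
F_i=\seq{e_a\mid w(a)\leq i},\qquad F'_j=\seq{e_a\mid u(a)\leq j}.
\end{equation}
The conormal bundle of this orbit is
$$N_\omega=\{(F,F',x)\mid (F,F')\in\Omega_\omega,\ F\in\F^\mu_x,\ F'\in\F^{\mu'}_x\}.$$
In the basis \eqref{basis}, its fiber consists of all matrices $(x_{ab})$ with $x_{ab}=0$ unless $a\prec b$.

A \emph{decorated array} is a pair $(\omega,\beta)$, where $\beta\subset\{1,\ldots,d\}$ satisfies
\begin{equation}\label{decor}
a\in\beta,\ b\notin\beta\quad\Longrightarrow\quad u(a)<u(b)\ \text{ or }\ w(a)<w(b).
\end{equation}
Let $\Omega_{\omega,\beta}$ be the orbit of $(F,F',v)$, with flags as in \eqref{basis} and $v=\sum_{a\in\beta}e_a$. These are the orbits on $\F^\mu\times\F^{\mu'}\times V$ (see \cite{MWZ}, \cite[5.1]{Ro}). The conormal bundle $N_{\omega,\beta}$ consists of the points $(F,F',v,x,x',v^*)$ with $(F,F',v)\in\Omega_{\omega,\beta}$, $v^*\in V^*$ and
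$$F\in\F^\mu_x,\qquad F'\in\F^{\mu'}_{x'},\qquad x+x'+v^*\otimes v=0.$$
In particular $N_{\omega,\emptyset}=N_\omega\times V^*$. (The orbit maps are separable, since the stabilizers are cut out in $\gl(V)$ by linear equations. So these descriptions hold in any characteristic.) Being conormal bundles, $N_\omega$ and $N_{\omega,\beta}$ are irreducible, and
\begin{equation}\label{dims}
\dim N_\omega=\dim\F^\mu+\dim\F^{\mu'},\qquad\dim N_{\omega,\beta}=\dim N_\omega+d.
\end{equation}
Since the base is a single orbit, a $\gl(V)$-invariant property holds for a general point of one of these bundles if and only if it holds for a general point of one fiber.

\section{Insertion into a Single Row}\label{row}
Fix a decorated array $(\omega,\beta)$.

\begin{defn}\label{plus}
Start with the row $R=(n+1,\ldots,n+d)$ and process the columns $a=1,\ldots,d$ in turn.
\begin{itemize}
\item If $a\in\beta$, leave $R$ alone and put $w^+(a)=w(a)$.
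\item If $a\notin\beta$, let $w^+(a)$ be the leftmost entry of $R$ that is $\geq w(a)$, and replace this entry by $w(a)$.
\end{itemize}
If $R_1<\ldots<R_d$ is the final row, we set
$$\omega^+=\begin{pmatrix}u(1)&\ldots&u(d)&n+1&\ldots&n+d\\ w^+(1)&\ldots&w^+(d)&R_1&\ldots&R_d\end{pmatrix}.$$
Its rows have contents $(\mu',1^d)$ and $(\mu,1^d)$.
\end{defn}

The \emph{height} $h(a)$ is the largest $m$ for which there is a chain $c_1\prec\ldots\prec c_m=a$ disjoint from $\beta$, with $h(a)=0$ for $a\in\beta$. The $m$-th term of a longest such chain has height $m$. It follows that, for some $h_{ij}\geq0$,
\begin{equation}\label{heights}
\{h(a)\mid a\notin\beta,\ w(a)\leq i,\ u(a)\leq j\}=\{1,\ldots,h_{ij}\}.
\end{equation}
For indices $0\leq i,j\leq n+d$ we will always write
$$p=\max(i-n,0),\qquad q=\max(j-n,0).$$

\begin{lem}\label{count}
\begin{enumerate}[(a)]
\item When the columns with $u(a)\leq j$ have been processed, $R$ has exactly $\max(h_{ij},p)$ entries $\leq i$.
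\item The table $\omega^+$ is an array, and $r_{ij}(\omega^+)=r_{ij}(\omega)+p+q-\max(h_{ij},p,q)$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that at every stage the $m$-th entry of $R$ is the minimum of $n+m$ and of the letters $w(b)$ with $b$ already processed and $h(b)=m$. Suppose that this holds before a step $a\notin\beta$. By the ordering of the columns, $b\prec a$ if and only if $b<a$ and $w(b)<w(a)$. So the $m$-th entry is less than $w(a)$ exactly when some $b\prec a$ has height $m$, that is, when $m<h(a)$. Hence $w(a)$ goes to position $h(a)$, and the claim persists. Together with \eqref{heights}, it gives (a).

If $u(a)=u(a+1)$, then $w^+(a+1)\leq w(a)\leq w^+(a)$. Only the first inequality for $a+1\notin\beta$ needs comment. In that case $a\notin\beta$ by \eqref{decor}, so at step $a+1$ the row contains the entry $w(a)\geq w(a+1)$. Thus $\omega^+$ is an array.

Let $g=\max(h_{ij},p)$. The row starts with $p$ entries $\leq i$. The columns with $u(a)\leq j$ supply $r_{ij}(\omega)$ more such letters, and $g$ are left in the row. So the first $d$ columns of $\omega^+$ contribute $r_{ij}(\omega)+p-g$ to $r_{ij}(\omega^+)$. The last $d$ columns contribute $\min(g,q)=g+q-\max(g,q)$. Adding the two proves (b).
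\end{proof}

\section{Adjoining a Jordan Block}
Let $L$ have basis $f_1,\ldots,f_d$, and put $L_m=\seq{f_1,\ldots,f_m}$. Let $J$ be the Jordan block with $Jf_1=0$ and $Jf_m=f_{m-1}$ for $m>1$. Given a point $\zeta=(F,F',v,x,x',v^*)$ of $N_{\omega,\beta}$, we put
$$y=-x'=x+v^*\otimes v$$
and define
$$\phi:V\to L,\qquad \phi(\xi)=\sum_{m=1}^d v^*(y^{m-1}\xi)\,f_m.$$
Since $y^d=0$, we have $\phi y=J\phi$.

\begin{lem}\label{image}
We always have $\phi(v)=0$. For general $\zeta$, we have $\phi(F_i\cap F'_j)=L_{h_{ij}}$ for all $0\leq i,j\leq n$.
\end{lem}
\begin{proof}
Fix $(F,F',v)$ and a basis \eqref{basis} with $v=\sum_{a\in\beta}e_a$, and put $v^*_b=v^*(e_b)$. The fiber of $N_{\omega,\beta}$ is given by
\begin{gather*}
x_{ab}=0\ \text{ unless }w(a)<w(b),\qquad y_{ab}=0\ \text{ unless }u(a)<u(b),\\
y_{ab}-x_{ab}=\begin{cases}v^*_b&\text{if }a\in\beta,\\ 0&\text{if }a\notin\beta.\end{cases}
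\end{gather*}
Taking $a=b$ shows that $v^*_b=0$ for $b\in\beta$. If $a\notin\beta$, then $y_{ab}=x_{ab}$ vanishes unless $a\prec b$, in which case $b\notin\beta$ by \eqref{decor}. Therefore
\begin{equation}\label{chains}
v^*(y^{m-1}e_a)=\sum v^*_{c_1}\,y_{c_1c_2}\cdots y_{c_{m-1}c_m},
\end{equation}
where the sum is over the chains $c_1\prec\ldots\prec c_m=a$ disjoint from $\beta$. In particular $\phi(e_a)\in L_{h(a)}$, and so $\phi(v)=0$.

The values $v^*_b$ for $b\notin\beta$ and $y_{ab}$ for $a\prec b$ can be prescribed freely. Indeed, if $a\prec b$, the equation for $y_{ab}-x_{ab}$ is solved by the choice of $x_{ab}$. For the other pairs, its right side is zero unless $a\in\beta$ and $b\notin\beta$, and then \eqref{decor} allows one of $x_{ab}$, $y_{ab}$ to be nonzero.

Distinct chains give distinct monomials in \eqref{chains}. So for general $\zeta$ the coefficient of $f_{h(a)}$ in $\phi(e_a)$ is nonzero for all $a\notin\beta$. Now $F_i\cap F'_j$ is spanned by the $e_a$ with $w(a)\leq i$ and $u(a)\leq j$, and the lemma follows from \eqref{heights} by triangularity.
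\end{proof}

Let $W=V\oplus L$. We attach the block to $V$ along $v$, by defining $z\in\End(W)$ as
$$z|_V=x,\qquad zf_1=v,\qquad zf_m=f_{m-1}\quad(m>1).$$
Let $\iota:V\to W$ be the injection $\iota(\xi)=\xi+\phi(\xi)$. Then
\begin{equation}\label{graph}
z\iota(\xi)=x\xi+v^*(\xi)v+J\phi(\xi)=\iota(y\xi).
\end{equation}
Thus $z$ acts as $x$ on $V$ and as $y$ on the graph $\iota(V)$. Put $F_i=F'_i=V$ for $i>n$, and define flags of types $(\mu,1^d)$ and $(\mu',1^d)$ in $W$ by
$$E_i=F_i\oplus L_p,\qquad E'_j=\iota(F'_j)\oplus L_q\qquad(0\leq i,j\leq n+d).$$
Clearly $z(E_i)\subset E_{i-1}$. Also $z(E'_j)\subset E'_{j-1}$, by \eqref{graph} and because $v=\iota(v)$. We set
$$\Phi(\zeta)=(E,E',z,f_d).$$

\begin{prop}\label{key}
For general $\zeta\in N_{\omega,\beta}$, we have $\Phi(\zeta)\in N_{\omega^+}\times W$. Any $\gl(W)$-invariant property of a general point of $N_{\omega^+}\times W$ holds for $\Phi(\zeta)$ when $\zeta$ is general.
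\end{prop}
\begin{proof}
Let $N^\circ\subset N_{\omega,\beta}$ be a nonempty open set on which Lemma \ref{image} holds, and let $\zeta\in N^\circ$. The space $E_i\cap E'_j$ consists of the sums $\xi+l$ with $\xi\in F_i\cap F'_j$ and $l\in L_p\cap(\phi(\xi)+L_q)$. Such an $l$ exists if and only if $\phi(\xi)\in L_{\max(p,q)}$, and then the possible $l$ form a coset of $L_{\min(p,q)}$. By Lemma \ref{image}, the condition on $\xi$ has codimension $\max(h_{ij},p,q)-\max(p,q)$. Hence
$$\dim E_i\cap E'_j=r_{ij}(\omega)+p+q-\max(h_{ij},p,q).$$
By Lemma \ref{count}(b), the flags $E$, $E'$ have relative position $\omega^+$.

For the second statement, it is enough to show that the morphism
$$\Psi:\gl(W)\times N^\circ\to N_{\omega^+}\times W,\qquad(g,\zeta)\mapsto g\cdot\Phi(\zeta)$$
is dominant. Indeed, an invariant property of a general point holds on a nonempty invariant open set, whose preimage under $\Phi$ is then open and nonempty.

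First, $\Phi$ is injective. From $E$ and $z$ we read off $F$, $x$ and $v=zf_1$. The space $E'_n$ is the graph of $\phi$, which gives $v^*$, and then $x'$ and $F'$. Next, suppose that $g\cdot\Phi(\zeta_1)=\Phi(\zeta_2)$. Then $g$ fixes $f_d$ and intertwines the two operators $z$, so it fixes every $f_m=z^{d-m}f_d$. It also preserves $E_n=V$, so it lies in the subgroup $\gl(V)$. It follows that the fibers of $\Psi$ have dimension at most $d^2$, and its image has dimension at least
$$4d^2+\dim N_{\omega,\beta}-d^2=\dim N_{\omega,\beta}+3d^2.$$
On the other hand, $\dim\F^{(\mu,1^d)}=\dim\F^\mu+d^2+\binom d2$, and likewise for $\mu'$. So by \eqref{dims} the irreducible variety $N_{\omega^+}\times W$ has dimension
$$\dim N_\omega+2d^2+d(d-1)+2d=\dim N_{\omega,\beta}+3d^2.$$
Hence $\Psi$ is dominant.
\end{proof}

\section{RSK and Partial Flag Varieties}
\begin{thm}\label{classic}
\begin{enumerate}[(a)]
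\item For a general point $(F,F',x)$ of $N_\omega$, we have $t(F,x)=P(\omega)$ and $t(F',x)=Q(\omega)$.
\item Let $x$ be nilpotent of type $\lambda$, and let $T\in\T^\mu_\lambda$, $T'\in\T^{\mu'}_\lambda$. The relative position of a general pair $(F,F')\in C_{x,T}\times C_{x,T'}$ is the array that corresponds to $(T,T')$ under RSK.
\end{enumerate}
\end{thm}
\begin{proof}
We prove (a) by induction on $d$, the case $d=0$ being empty. Take $\beta=\emptyset$. At each stage of Definition \ref{plus}, the entries $\leq n$ of $R$ form the first row of the insertion tableau of $\omega$. By Lemma \ref{count}(a), the first row of $P(\omega)$ has $h_{in}$ entries $\leq i$, and the first row of $Q(\omega)$ has $h_{nj}$ entries $\leq j$. The columns of $\omega^+$ with both entries $\leq n$ form an array $\bar\omega$ with fewer than $d$ columns, which lists the letters bumped into the second row. So the remaining rows of $P(\omega)$ and $Q(\omega)$ form $P(\bar\omega)$ and $Q(\bar\omega)$.

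For $(E,E',z)\in N_{\omega^+}$, put $S=E_n\cap E'_n$. The flags $(E_i\cap S)_{i\leq n}$ and $(E'_j\cap S)_{j\leq n}$ have relative position $\bar\omega$. For fixed $E$, $E'$, the map $z\mapsto z|_S$ is a linear surjection from the fiber of $N_{\omega^+}$ onto the fiber of $N_{\bar\omega}$, since in a basis as in \eqref{basis} it just takes a submatrix. By induction, for a general point of $N_{\omega^+}$ these two flags in $S$ have tableaux $P(\bar\omega)$ and $Q(\bar\omega)$.

By Proposition \ref{key}, the same holds for $\Phi(\zeta)$, where $\zeta$ is general in $N_{\omega,\emptyset}=N_\omega\times V^*$. Here $y=x$ and $S=V\cap\iota(V)=\ker\phi$, and the two flags are $F\cap S$ and $F'\cap S$. By Lemma \ref{image}, the map $\phi$ gives exact sequences of modules
$$0\to F_i\cap S\to F_i\to L_{h_{in}}\to0.$$
Moreover $x^{h_{in}}$ vanishes on $F_i$, because no chain of columns with $w(a)\leq i$ has more than $h_{in}$ terms. By Remark \ref{split}, the type of $x|_{F_i}$ is $h_{in}$ followed by the type of $x|_{F_i\cap S}$. Thus $t(F,x)$ has the same first row as $P(\omega)$, and its remaining rows form $P(\bar\omega)$. So $t(F,x)=P(\omega)$. The same argument with $F'_j$ and $h_{nj}$ gives $t(F',x)=Q(\omega)$.

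For (b), let $\omega$ be the array that corresponds to $(T,T')$. The variety of all triples $(F,F',x_1)$ with $F\in\F^\mu_{x_1}$ and $F'\in\F^{\mu'}_{x_1}$ is the disjoint union of finitely many conormal bundles, all of the same dimension. Removing the closures of those other than $N_\omega$ leaves a nonempty invariant open set $U\subset N_\omega$. By (a), some point of $U$ has tableaux $(T,T')$. Its operator has type $\lambda$, so after conjugation we may assume that it is $x$. Therefore
$$\{(F,F')\in C_{x,T}\times C_{x,T'}\mid (F,F',x)\in U\}$$
is a nonempty open subset of $C_{x,T}\times C_{x,T'}$, and on it the relative position is $\omega$.
\end{proof}

\section{The Mirabolic RSK Correspondence}
\subsection{The Algorithm}
The following is \cite[Definition 6.1]{Ro}. There the auxiliary letters are $d+1,\ldots,2d$, which amounts to taking $n=d$.

\begin{defn}\label{algo}
Given $(\omega,\beta)$, run the procedure of Definition \ref{plus}. At step $a$, insert $w^+(a)$ into an initially empty tableau and record $u(a)$. Let $T'$ be the recording tableau after $d$ steps. Then insert the final row $R$, from left to right, and let $\nu$ be the shape of the resulting tableau. Let $T$ be the part of this tableau with entries $\leq n$. The output is $((\lambda,\theta,\lambda'),T,T')$, where $\lambda$, $\lambda'$ are the shapes of $T$, $T'$ and $\theta=(\nu_2,\nu_3,\ldots)$.
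\end{defn}

In other words, $\nu$ is the common shape of $P(\omega^+)$ and $Q(\omega^+)$, and $T$, $T'$ are the parts of these two tableaux with entries $\leq n$.

\begin{thm}\label{mirabolic}
Let $((\lambda,\theta,\lambda'),T,T')$ be the output of the algorithm on $(\omega,\beta)$. For a general point $(F,F',v,x,x',v^*)$ of $N_{\omega,\beta}$, the operators $x$, $x|_{V/k[x]v}$ and $x'$ have types $\lambda$, $\theta$ and $\lambda'$, and
$$t(F,x)=T,\qquad t(F',x')=T'.$$
\end{thm}
\begin{proof}
Let $(E,E',z,f)$ be a general point of $N_{\omega^+}\times W$. By Theorem \ref{classic}(a), we have $t(E,z)=P(\omega^+)$ and $t(E',z)=Q(\omega^+)$, so $z$ has type $\nu$. Since $f$ is general, $z^{\nu_1-1}f\neq0$, and so $W/k[z]f$ has type $\theta$ by Remark \ref{split}.

By Proposition \ref{key}, all of this holds for $\Phi(\zeta)=(E,E',z,f_d)$ when $\zeta$ is general. For $i,j\leq n$ we have $(E_i,z)=(F_i,x)$, and $(E'_j,z)\simeq(F'_j,-x')$ by \eqref{graph}. This gives $T$, $T'$, $\lambda$ and $\lambda'$. Finally $k[z]f_d=k[x]v\oplus L$, so $W/k[z]f_d\simeq V/k[x]v$.
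\end{proof}

\subsection{Bijectivity}
Both theorems are now proved. In \cite[5.2]{Ro} the geometric correspondence is first shown to be bijective, by a study of strata in the conormal variety. We did not need this fact, and by Theorem \ref{mirabolic} it can be recovered by running the algorithm backwards.

\begin{prop}
The algorithm is a bijection from decorated arrays onto the set of all $((\lambda,\theta,\lambda'),T,T')$ with $T\in\T^\mu_\lambda$, $T'\in\T^{\mu'}_{\lambda'}$, and $\lambda_i\geq\theta_i\geq\lambda_{i+1}$, $\lambda'_i\geq\theta_i\geq\lambda'_{i+1}$ for all $i$.
\end{prop}
\begin{proof}
Call an array with contents $(\mu',1^d)$, $(\mu,1^d)$ \emph{admissible} if its bottom row ends with $d$ strictly increasing letters and contains $n+1,\ldots,n+d$ in this order. When two letters are inserted in succession, the second new box is strictly to the right of the first if and only if the second letter is larger \cite[A.2]{F}. Transposing the matrix exchanges $P$ and $Q$, by Theorem \ref{classic}(a). So an array is admissible exactly when, in both of its tableaux, $n+1,\ldots,n+d$ fill a horizontal strip from left to right. Such pairs of tableaux correspond bijectively to the data in the statement, through $\nu=(2d-|\theta|,\theta_1,\theta_2,\ldots)$.

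It remains to see that $(\omega,\beta)\mapsto\omega^+$ is a bijection onto admissible arrays. The array $\omega^+$ is admissible, since the initial entries of $R$ are displaced from left to right. By \eqref{decor}, step $a$ is undone by the following rule. If $w^+(a)$ is less than every entry of $R$, then $a\in\beta$ and $w(a)=w^+(a)$. Otherwise $a\notin\beta$, and $w(a)$ is the rightmost entry of $R$ that is $\leq w^+(a)$; we replace it by $w^+(a)$. This proves injectivity.

Now apply the rule to any admissible array, for $a=d,\ldots,1$. The letters $>n$ return to $R$ in decreasing order, so all $w(a)$ are $\leq n$ and we end with the initial row. Suppose that $u(a)=u(a+1)$, so that $w^+(a)\geq w^+(a+1)$. If $a+1\notin\beta$, then $w^+(a+1)$ has just been put in $R$, so $a\notin\beta$ and $w(a)\geq w^+(a+1)\geq w(a+1)$. If $a+1\in\beta$, then $w(a)$ is either $w^+(a)$ or an entry of $R$, and again $w(a)\geq w(a+1)$. Thus $\omega$ is an array.

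Finally let $a\in\beta$ and $b\notin\beta$. If $a<b$, then $u(a)<u(b)$ by what we just showed. If $b<a$, then $w(a)<w(b)$, because the first entry of $R$ never increases in the forward direction. So \eqref{decor} holds, and the procedure of Definition \ref{plus} retraces our steps.
\end{proof}

\appendix
\section{An Example}
Let $d=3$, $n=2$, and
$$\omega=\begin{pmatrix}1&1&2\\2&1&2\end{pmatrix},\qquad\beta=\{2\}.$$
The row $R$ changes from $(3,4,5)$ to $(2,4,5)$, and
$$\omega^+=\begin{pmatrix}1&1&2&3&4&5\\3&1&2&2&4&5\end{pmatrix},\qquad P(\omega^+)=\young(1245,2,3)\,,\qquad Q(\omega^+)=\young(1245,1,3)\,.$$
The algorithm therefore gives
$$T=\young(12,2)\,,\qquad T'=\young(12,1)\,,\qquad\theta=(1,1).$$

On the geometric side, $F_1=\seq{e_2}$, $F'_1=\seq{e_1,e_2}$ and $v=e_2$. A conormal vector depends on three scalars $A$, $B$, $C$:
$$v^*=Ae_1^*+Be_3^*,\qquad y=C\,e_3^*\otimes e_2,\qquad x=\bigl(-Ae_1^*+(C-B)e_3^*\bigr)\otimes e_2.$$
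When $AC\neq0$, both $x$ and $y$ have type $(2,1)$. They vanish on $F_1$ and $F'_1$ respectively, and $x$ vanishes on $V/\seq{v}$. This agrees with $T$, $T'$ and $\theta$. In $W$, the operator $z$ has the block $f_3\mapsto f_2\mapsto f_1\mapsto e_2\mapsto0$, and it kills $e_1+Af_1$ and $e_3+(B-C)f_1$. Its type is $\nu=(4,1,1)$, and the block generated by $f_3$ accounts for the first row.

\end{document}
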